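\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kM}{\mathscr{M}}
\newcommand{\kN}{\mathscr{N}}
\newcommand{\kR}{\mathscr{R}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Llog}{\mathcal{L}_{\log}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dist}{dist}

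\begin{document}

\title[The Jordan-Chevalley-Dunford decomposition beyond type $I$]{On the Jordan-Chevalley-Dunford decomposition and normalized power sequences in general Murray-von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47L60, 46L10, 47C15, 47B40}

\begin{abstract}
Nayak and Shekhawat proved that an operator $A$ affiliated with a type $I$ finite von Neumann algebra has a unique Jordan-Chevalley-Dunford decomposition, and that $|A^n|^{1/n}$ converges locally in measure. They conjectured both statements for type $II_1$ algebras. We show that both conjectures fail in every type $II_1$ algebra, the first already for a bounded operator, and we prove their replacements. Let $A$ be a locally log-integrable operator affiliated with an arbitrary finite von Neumann algebra; in type $I$ this is no restriction. Then $A$ has at most one decomposition, and it has one if and only if its spectral idempotents are locally bounded in measure. Moreover, $|A^n|^{1/n}$ converges locally in measure, and no larger left module of affiliated operators has this convergence property. We identify the distribution of the limit, which proves a conjecture of Dykema, Sukochev and Zanin.
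\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complex square matrix splits in exactly one way into a diagonalizable part and a nilpotent part which commute. The Hilbert space operators with an analogous splitting are Dunford's spectral operators \cite{Dun}, and they form a restricted class even inside a finite von Neumann algebra $\kN$. There is more room in the Murray-von Neumann algebra $\Aff(\kN)$ of affiliated operators, where the two parts, and the similarity which makes the first of them normal, may be unbounded.

Nayak and Shekhawat showed that this room suffices when $\kN$ is of type $I$. By \cite[Theorem 7.3]{NS}, every $A\in\Aff(\kN)$ is then uniquely the sum of a $\fu$-scalar-type operator and a commuting $\m$-quasinilpotent operator (see Definition \ref{def:JCD}), and the normalized power sequence $\{|A^n|^{1/n}\}_{n\in\N}$ converges in the $\m$-topology. Their Conjectures 1 and 2 assert the same two statements for type $II_1$ algebras.

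In this article we treat all finite von Neumann algebras. The relevant operators are the \emph{locally log-integrable} ones, for which $\log^+|A|$ has finite trace on each piece of some central partition of the identity. They include all bounded operators, and all affiliated operators when $\kN$ is of type $I$. To such an $A$ we attach spectral idempotents $E_A(B)\in\Aff(\kN)$, indexed by the Borel sets $B\subseteq\C$. Our main result, Theorem \ref{thm:main}, says that $A$ has at most one Jordan-Chevalley-Dunford decomposition, and that it has one exactly when these idempotents form a bounded set in the $\m$-topology. An approximate decomposition always exists. The theorem also says that the normalized power sequence of $A$ converges, and that the hypothesis is optimal: if $A$ is not locally log-integrable, convergence fails for $CA$ with a suitable contraction $C\in\kN$.

In Theorem \ref{thm:typeI} we recover the theorem of Nayak and Shekhawat, and show that each of its two conclusions characterizes type $I$. Thus \textbf{both conjectures are false in every type $II_1$ algebra}. The counterexample to Conjecture 1 is a bounded invertible weighted shift in the hyperfinite factor, and enlarging the algebra does not help it (Proposition \ref{prop:shift}).

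The closest earlier work beyond type $I$ is the following. For a bounded operator in a $II_1$ factor, Haagerup and Schultz \cite{HS09} proved that the normalized power sequence converges strongly, and constructed invariant projections which split the Brown measure. Schultz \cite{Sch} assembled these into an idempotent-valued measure. Convergence when $\log|A|\in L^2$ follows from the multiplicative ergodic theorem of Bowen, Hayes and Lin \cite{BHL}. For log-integrable operators, Dykema, Sukochev and Zanin constructed splitting projections in a larger algebra \cite[Theorem 1.1]{DSZ}. They conjectured that the Brown measure is $\delta_0$ if and only if $|A^n|^{1/n}\to0$ in measure \cite[\S 2.4]{DSZ}. Corollary \ref{cor:brown} proves this conjecture, and Theorem \ref{thm:idem} gives splitting projections in the original algebra. Our proofs use neither \cite{HS09} nor free probability. They rest on a determinant identity for the sums $\sum_{k\le n}(A^k)^*A^k$.

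Our existence criterion is modelled on a theorem of Dykema and Krishnaswamy-Usha \cite{DKU}. They showed that a bounded operator has a decomposition with a \emph{bounded} similarity if and only if the angles between its complementary Haagerup-Schultz projections stay away from zero. That condition already fails in type $I$, so their examples do not decide Conjecture 1. To handle unbounded similarities, we prove in Theorem \ref{thm:unitarize} that an amenable group of affiliated operators which is bounded in measure is similar to a group of unitaries. The usual averaging argument is unavailable, since convex hulls of sets bounded in measure need not be bounded. We use an operator median instead.

\section{Preliminaries}

This section fixes notation and states the results that we quote.

\subsection{Notations}
Throughout, $\kN$ is a finite von Neumann algebra and $\Aff(\kN)$ is the $*$-algebra of closed densely-defined operators affiliated with it. Strong sums and products are written as $X+Y$ and $XY$. Invertibility, similarity and the bicommutant $\{A\}''$ always refer to the algebra $\Aff(\kN)$. We write $R(X)$ for the range projection of $X$, and $P^\perp:=I-P$. A projection $P$ is \emph{$A$-invariant} if $AP=PAP$. The $\m$-topology is the topology of convergence in measure with respect to every normal tracial state.

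\begin{definition}[see {\cite[\S6, \S7]{NS}}]\label{def:JCD}
An operator $D\in\Aff(\kN)$ is \emph{$\fu$-scalar-type} if it is similar to a normal operator. An operator $N\in\Aff(\kN)$ is \emph{$\m$-quasinilpotent} if $|N^n|^{1/n}\to0$ in the $\m$-topology. A \emph{Jordan-Chevalley-Dunford decomposition} of $A$ is an expression $A=D+N$ with such $D,N$ satisfying $DN=ND$.
\end{definition}

Until \S\ref{sec:main} we work in a von Neumann algebra $\kM$ with a faithful normal tracial state $\tau$. There the $\m$-topology is the topology of convergence in measure for $\tau$, and it is complete. A corner $P\kM P$ carries the restriction of $\tau$, without renormalization.

\subsection{Convergence and boundedness in measure}
We refer to \cite{FK} for the singular numbers
$s_t(X):=\inf\{\|XP\|:\tau(P^\perp)\le t\}$. They are decreasing and right-continuous in $t$, and monotone on positive operators. They satisfy $s_t(X^*)=s_t(X)$, $\tau(f(|X|))=\int_0^1f(s_t(X))\,dt$, and
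\begin{equation}\label{eq:sing}
s_{t+u}(X+Y)\le s_t(X)+s_u(Y),\qquad s_{t+u}(XY)\le s_t(X)s_u(Y).
\end{equation}
Put $\ell_t(X):=\int_0^t\log^+s_u(X)\,du$. By \cite[Theorem 4.2]{FK},
\begin{equation}\label{eq:weyl}
\ell_t(XY)\le\ell_t(X)+\ell_t(Y).
\end{equation}

We have $X_n\to0$ in measure if and only if $s_t(X_n)\to0$ for all $t>0$. A set is \emph{bounded in measure} if each $s_t$, $t>0$, is bounded on it. By \eqref{eq:sing}, sums and products of such sets are bounded in measure, and multiplying a null sequence by a bounded one gives a null sequence. On norm-bounded sets, convergence in measure, in $\|\cdot\|_2$, and in the strong topology coincide. The square root is continuous in measure on positive operators \cite{Tik}. The rank $\rk X:=\tau(R(X))$ is subadditive and lower semicontinuous in measure, and $\sum_iX_i$ converges in measure whenever $\sum_i\rk X_i<\infty$.

\begin{lem}\label{lem:similar}
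Similarity preserves $\m$-quasinilpotence. If the normalized power sequences of two similar operators converge in measure, then their limits have the same distribution.
\end{lem}
\begin{proof}
Let $A'=SAS^{-1}$ and $t,\delta>0$. By \eqref{eq:sing},
\[
s_{t+2\delta}\big(|(A')^n|^{1/n}\big)\le\big(s_\delta(S)s_\delta(S^{-1})\big)^{1/n}s_t\big(|A^n|^{1/n}\big).
\]
This gives the first assertion. If the limits are $X'$ and $X$, it gives $s_{t+4\delta}(X')\le s_t(X)$. Let $\delta\downarrow0$ and use symmetry.
\end{proof}

\subsection{Log-integrable operators and Brown measure}
An operator $X\in\Aff(\kM)$ is \emph{log-integrable} if $\tau(\log^+|X|)<\infty$. We denote the set of these operators by $\Llog$, and put $L(X):=\tau(\log|X|)\in[-\infty,\infty)$ for $X\in\Llog$. The functional $L$ is monotone on positive operators. We write $L_P$ for the same functional on the corner $P\kM P$, with $L_0:=0$.

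\begin{thm}[see {\cite[\S2]{HS07}}]\label{thm:HS}
The set $\Llog$ is a $*$-algebra containing $\kM$. For $A,A'\in\Llog$ we have the following.
\begin{itemize}
\item[(i)] $L(AA')=L(A)+L(A')$.
\item[(ii)] There is a unique probability measure $\mu_A$ on $\C$, the Brown measure, such that $\int\log^+|z|\,d\mu_A<\infty$ and $L(A-\lambda)=\int\log|z-\lambda|\,d\mu_A(z)$ for all $\lambda\in\C$.
\item[(iii)] If $L(A)>-\infty$, then $A$ has an inverse in $\Llog$, and $\mu_{A^{-1}}$ is the image of $\mu_A$ under $z\mapsto1/z$.
\item[(iv)] Let $P$ be $A$-invariant, and view $A_1:=AP$ and $A_2:=P^\perp A$ in the corners given by $P$ and $P^\perp$. Then $L(A)=L_P(A_1)+L_{P^\perp}(A_2)$ and $\mu_A=\mu_{A_1}+\mu_{A_2}$. (Here $\mu_{A_1}$, $\mu_{A_2}$ have masses $\tau(P)$, $\tau(P^\perp)$.)
\end{itemize}
\end{thm}

By (ii), $L(A-\lambda)>-\infty$ for Lebesgue-almost every $\lambda$. For $|w|=1$, factoring $z^n-w$ gives
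\[
\int\log|z^n-w|\,d\mu_A(z)=L(A^n-w)\le\log2+\tau(\log^+|A^n|).
\]
Averaging over $w$, we obtain
\begin{equation}\label{eq:jensen}
n\int\log^+|z|\,d\mu_A(z)\le\log2+\tau(\log^+|A^n|).
\end{equation}

\subsection{Idempotent-valued measures}\label{subsec:ivm}
An \emph{idempotent-valued measure} is a map $E$ from the Borel subsets of $\C$ to $\Aff(\kM)$ which is countably additive in measure and satisfies $E(\C)=I$ and $E(B\cap B')=E(B)E(B')$. Then $B\mapsto\rk E(B)$ is a probability measure.

An \emph{$\ep$-partition} $(B_i,\lambda_i)_{i\in\N}$ is a partition of $\C$ into Borel sets $B_i\subseteq\{z:|z-\lambda_i|<\ep\}$. Suppose that there is an invertible $S$ such that every $SE(B)S^{-1}$ is an orthogonal projection. These projections form the spectral measure of a normal operator $T$, and $D:=S^{-1}TS$ satisfies
\begin{equation}\label{eq:riemann}
\Big\|S\Big(D-\sum_i\lambda_iE(B_i)\Big)S^{-1}\Big\|\le\ep
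\end{equation}
for every $\ep$-partition. So $D$ is the limit in measure of these Riemann sums as $\ep\to0$, and it does not depend on $S$. We write $D=\int z\,dE(z)$. By the spectral theorem, every $\fu$-scalar-type operator has this form.

The next lemma is Fuglede's theorem for affiliated operators (see \cite{BCSZ}). We include a short proof.

\begin{lem}\label{lem:fuglede}
If $Y\in\Aff(\kM)$ commutes with $D=\int z\,dE(z)$, then it commutes with every $E(B)$.
\end{lem}
\begin{proof}
We may assume that $D$ is normal with spectral measure $E$. Let $P:=E(\{|z-\lambda|\le r\})$ and $W:=(D-\lambda)/r$. The operators $W^nP$ are contractions, and the inverses $(WP^\perp)^{-n}$, taken in the corner, tend to $0$ in measure. Hence
\[
P^\perp YP=(WP^\perp)^{-n}\,Y\,W^nP\quad\text{and}\quad PYP^\perp=W^nP\,Y\,(WP^\perp)^{-n}
\]
both vanish. The sets $B$ for which $Y$ commutes with $E(B)$ form a $\sigma$-algebra, and it contains the closed discs.
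\end{proof}

\section{Normalized power sequences of log-integrable operators}

In this section we split a log-integrable operator along a circle, and deduce that its normalized power sequence converges. The sums $H_n$ below are those of Rota's similarity theorem \cite{Rota}. Determinant recursions like the one in part (i) are familiar from the Riccati equation of linear control theory.

\begin{lem}\label{lem:det}
Let $A\in\Llog$ and $H_n:=\sum_{k=0}^n(A^k)^*A^k$.
\begin{itemize}
\item[(i)] $L(H_{n+1})-L(H_n)=L(H_n^{-1}+AA^*)$.
\item[(ii)] If $\{H_n\}_{n\in\N}$ is bounded in measure, then $L(H_n)/n\to0$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Note that $0\le L(H_n)<\infty$ and $H_{n+1}=I+A^*H_nA$. For $X:=H_n^{1/2}A$, the operators $X^*X$ and $XX^*$ have the same singular numbers. Thus
\[
L(H_{n+1})=L(I+XX^*)=L\big(H_n^{1/2}(H_n^{-1}+AA^*)H_n^{1/2}\big),
\]
and Theorem \ref{thm:HS}-(i) applies.

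\medskip\noindent
(ii) By \eqref{eq:weyl}, $\ell_t(H_{n+1})\le t\log2+2\ell_t(A)+\ell_t(H_n)$. Hence, for $0<t<1$,
\[
L(H_n)\le\ell_t(H_n)+\log s_t(H_n)\le n\big(t\log2+2\ell_t(A)\big)+\sup_k\log s_t(H_k).
\]
Divide by $n$, let $n\to\infty$, and then let $t\downarrow0$.
\end{proof}

\begin{prop}\label{prop:split}
Let $A\in\Llog$. Let $K\in\kM$ be the strong limit of the decreasing sequence $\{H_n^{-1}\}_{n\in\N}$, and let $P:=R(K)$. Then $P$ is $A$-invariant, and the following hold in the respective corners.
\begin{itemize}
\item[(i)] $A_1:=AP$ is similar to a contraction, and $\mu_{A_1}$ is concentrated on $\{|z|\le1\}$.
\item[(ii)] $A_2:=P^\perp A$ is invertible, $\frac1n\tau(\log^+|A_2^{-n}|)\to0$, and $\mu_{A_2}$ is concentrated on $\{|z|\ge1\}$.
\end{itemize}
\end{prop}
\begin{proof}
The operators $H_n^{-1}+AA^*$ decrease and converge in measure to $K+AA^*$, so their singular numbers decrease to those of $K+AA^*$ almost everywhere. By monotone convergence and Lemma \ref{lem:det}-(i),
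\begin{equation}\label{eq:h}
h:=\lim_{n\to\infty}\tfrac1nL(H_n)=L(K+AA^*)\in[0,\infty).
\end{equation}

For $X\in\Aff(\kM)$, the inequalities $X^*H_nX\le I$ and $XX^*\le H_n^{-1}$ are equivalent, since both say that $H_n^{1/2}X$ is a contraction. In particular, $K^{1/2}H_nK^{1/2}\le I$ for all $n$. As $A^*H_nA\le H_{n+1}$, the equivalence applied to $X=AK^{1/2}$ gives $AKA^*\le H_n^{-1}$ for all $n$. Therefore $AKA^*\le K$. It follows that $P^\perp AK^{1/2}=0$, so that $P$ is $A$-invariant. Moreover, $K$ is invertible in $\Aff(P\kM P)$, and $K^{-1/2}A_1K^{1/2}$ is a contraction.

The sums attached to $A_1$ in the corner $P\kM P$ are $G_n:=PH_nP$, and $G_n\le K^{-1}$. By Lemma \ref{lem:det}-(ii), $L_P(G_n)/n\to0$. Since $2\tau(\log^+|A_1^n|)\le L_P(G_n)$, inequality \eqref{eq:jensen} completes the proof of (i).

By Lemma \ref{lem:det}-(i), $L_P(K+A_1A_1^*)\le L_P(G_{n+1})-L_P(G_n)$ for all $n$. Taking Ces\`aro means gives $L_P(K+A_1A_1^*)\le0$. With $W:=P+AP^\perp$ we have
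\[
K+AA^*=W\,(K+A_1A_1^*+P^\perp)\,W^*,
\]
and $L(W)=L_{P^\perp}(A_2)$ by Theorem \ref{thm:HS}-(iv). Hence \eqref{eq:h} yields
\begin{equation}\label{eq:key}
0\le h\le2L_{P^\perp}(A_2).
\end{equation}
In particular, $A_2$ is invertible. Since $A_2^n=P^\perp A^n$, we have $2\tau(\log^+|A_2^n|)\le L(H_n)$. Thus
\[
\tau(\log^+|A_2^{-n}|)=\tau(\log^+|A_2^n|)-nL_{P^\perp}(A_2)\le\tfrac12\big(L(H_n)-nh\big)=o(n).
\]
Finally, \eqref{eq:jensen} and \eqref{eq:key} give
$\int\log^+|z|\,d\mu_{A_2}\le h/2\le\int\log|z|\,d\mu_{A_2}$. So $\mu_{A_2}$ vanishes on the open unit disc.
\end{proof}

\begin{thm}\label{thm:nps}
Let $A\in\Llog$. Then $|A^n|^{1/n}$ converges in measure to a positive operator, whose distribution is the image $\nu$ of $\mu_A$ under $z\mapsto|z|$.
\end{thm}
\begin{proof}
For $r>0$, let $P_r$ be the projection given by Proposition \ref{prop:split} for $A/r$. By Theorem \ref{thm:HS}-(iv),
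\[
\nu([0,r))\le\tau(P_r)\le\nu([0,r]).
\]
Put $X_n:=|A^n|^{1/n}$ and $Q_n(\rho):=1_{[0,\rho]}(X_n)$. Let $0<r<\rho<r'$.

By Proposition \ref{prop:split}-(i), the sequence $r^{-n}A^nP_r$ is bounded in measure. Hence the positive contractions $P_rQ_n(\rho)^\perp P_r\le\rho^{-2n}|A^nP_r|^2$ tend to $0$ in measure, and
\begin{equation}\label{eq:lower}
\tau\big(P_rQ_n(\rho)^\perp\big)\to0.
\end{equation}
Next let $W:=P_{r'}^\perp A/r'$, which is invertible in its corner. Since $|A^n|^2\ge(r')^{2n}|W^n|^2$, Markov's inequality gives
\[
\tau(Q_n(\rho))\le\tau(P_{r'})+\frac{\tau(\log^+|W^{-n}|)}{n\log(r'/\rho)}.
\]
The last term tends to $0$ by Proposition \ref{prop:split}-(ii). Letting $r'\downarrow\rho$, we get $\limsup_n\tau(Q_n(\rho))\le\nu([0,\rho])$. Now
\[
\|Q_n(\rho)-P_r\|_2^2=\tau(Q_n(\rho))-\tau(P_r)+2\tau\big(P_rQ_n(\rho)^\perp\big),
\]
so by \eqref{eq:lower} the upper limit of the left side is at most $\nu([r,\rho])$. Let $r\uparrow\rho$. We conclude that, if $\nu(\{\rho\})=0$, then $\{Q_n(\rho)\}_{n\in\N}$ is Cauchy in $\|\cdot\|_2$ and $\tau(Q_n(\rho))\to\nu([0,\rho])$.

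Given $\ep>0$, choose non-atoms $0<\rho_0<\dots<\rho_k$ of $\nu$ with $\rho_0<\ep$, $\rho_j-\rho_{j-1}<\ep$, and $\nu((\rho_k,\infty))<\ep$. The operators $X_n':=\sum_{j=1}^k\rho_j\big(Q_n(\rho_j)-Q_n(\rho_{j-1})\big)$ converge in measure, and $s_\ep(X_n-X_n')\le\ep$ for large $n$. So $\{X_n\}_{n\in\N}$ is Cauchy in measure. Its limit is positive and has distribution $\nu$, because convergence in measure implies weak convergence of distributions.
\end{proof}

\begin{cor}\label{cor:brown}
Let $A\in\Llog$.
\begin{itemize}
\item[(i)] $A$ is $\m$-quasinilpotent if and only if $\mu_A=\delta_0$.
\item[(ii)] If $\mu_A$ is concentrated on $\{|z|<1\}$, then $A$ is similar to a contraction and $A^n\to0$ in measure. If $\mu_A$ is concentrated on $\{|z|>1\}$, then $A$ is invertible and $A^{-n}\to0$ in measure.
\item[(iii)] If $A'\in\Llog$ is similar to $A$, then $\mu_{A'}=\mu_A$.
\end{itemize}
\end{cor}
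\begin{proof}
Part (i) is immediate. In the first case of (ii), Proposition \ref{prop:split} forces $P=I$. Also, for each $t>0$, Theorem \ref{thm:nps} gives a $\rho<1$ with $s_t(A^n)\le\rho^n$ for large $n$. The second case follows from the first by Theorem \ref{thm:HS}-(iii). For (iii), apply Theorem \ref{thm:nps} and Lemma \ref{lem:similar} to $A-\lambda$ and $A'-\lambda$. They show that $|z-\lambda|$ has the same distribution under $\mu_A$ and $\mu_{A'}$, for every $\lambda$. Now use the uniqueness in Theorem \ref{thm:HS}-(ii).
\end{proof}

\section{Spectral idempotents of log-integrable operators}

In this section we fix $A\in\Llog$ and extend to it the idempotent-valued measure of \cite{Sch}. If an idempotent $E\in\Aff(\kM)$ commutes with $A$, then $R(E)$ is $A$-invariant. We denote by $\mu^E$ the Brown measure of $AR(E)$ in its corner. Its mass is $\rk E$.

\begin{lem}\label{lem:add}
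If $E,F$ are idempotents commuting with $A$, and $EF=FE=0$, then $R(E+F)-R(E)$ is equivalent to $R(F)$, and $\mu^{E+F}=\mu^E+\mu^F$.
\end{lem}
\begin{proof}
Let $P:=R(E)$, $P':=R(F)$ and $Q:=R(E+F)$. Then $P\wedge P'=0$ and $P\vee P'=Q$. So $Y:=(Q-P)P'$ has right support $P'$ and left support $Q-P$, and its polar part identifies the two corners. Since $(Q-P)AP=0$, we have $(Q-P)A(Q-P)\,Y=Y\,AP'$. By Corollary \ref{cor:brown}-(iii), $(Q-P)A(Q-P)$ has Brown measure $\mu^F$. Apply Theorem \ref{thm:HS}-(iv) in $Q\kM Q$.
\end{proof}

\begin{thm}\label{thm:idem}
For each Borel set $B\subseteq\C$ there is a unique idempotent $E_A(B)\in\{A\}''$ with $\mu^{E_A(B)}=\mu_A|_B$. The map $E_A$ is an idempotent-valued measure.
\end{thm}
\begin{proof}
The algebra $\{A\}''$ is commutative and closed in measure. Say that an idempotent $E\in\{A\}''$ \emph{represents} $B$ if $\mu^E=\mu_A|_B$. By Lemma \ref{lem:add}, $I-E$ then represents $\C\setminus B$.

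Let $E,F$ represent $B,B'$. The measure $\mu^{EF}$ is dominated by $\mu^E$ and by $\mu^F$, hence by $\mu_A|_{B\cap B'}$. There are similar bounds for $E(I-F)$, $(I-E)F$ and $(I-E)(I-F)$. The four measures add up to $\mu_A$, so all four bounds are equalities. Thus $EF$ represents $B\cap B'$. If $B=B'$, then $E(I-F)$ and $(I-E)F$ have rank zero, which proves uniqueness.

If $E_1,E_2,\dots$ represent disjoint sets $B_1,B_2,\dots$, then $E_iE_j=0$ for $i\ne j$, and $\sum_iE_i$ converges to an idempotent in $\{A\}''$. The tails $\sum_{i>k}E_i$ have rank at most $\sum_{i>k}\mu_A(B_i)$. By Lemma \ref{lem:add}, the sum represents $\bigcup_iB_i$. So the represented sets form a $\sigma$-algebra, on which $E_A$ is multiplicative and countably additive.

Call a disc $B=\{|z-\lambda|<r\}$ \emph{good} if $L(A-\lambda)>-\infty$ and $\mu_A(\partial B)=0$. Good discs generate the Borel $\sigma$-algebra, so it remains to represent such a disc. Let $W:=(A-\lambda)/r$, and let $P,Q$ be the projections given by Proposition \ref{prop:split} for $W,W^{-1}$, respectively. Then $\mu_{AP}=\mu_A|_B$ and $\tau(P)+\tau(Q)=1$. If $Y$ commutes with $A$, then
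\[
P^\perp YP=(P^\perp W)^{-n}\,(P^\perp YP)\,(WP)^n,
\]
which tends to $0$ by Corollary \ref{cor:brown}-(ii). So $P$ is $Y$-invariant, and likewise $Q$. In particular $P':=P\wedge Q$ is $W$-invariant, and $P'=(W^{-n}P')(W^nP')\to0$. Hence $P\wedge Q=0$, and comparing traces gives $P\vee Q=I$. Put
\begin{equation}\label{eq:disc}
E:=P(P+Q)^{-1},\qquad F:=Q(P+Q)^{-1}=I-E.
\end{equation}
The range projection of $EF=FE$ lies under $P\wedge Q$, so $E$ and $F$ are idempotents, with $R(E)=P$ and $R(F)=Q$. For $Y$ commuting with $A$, the invariance of $P$ and $Q$ gives $FYE=EYF=0$. Thus $E\in\{A\}''$, and $E$ represents $B$.
\end{proof}

\begin{rem}\label{rem:intrinsic}
The construction of the projections $P,Q$ in \eqref{eq:disc} involves neither the trace nor the ambient algebra. Moreover, the sets on which two idempotent-valued measures agree form a $\sigma$-algebra. Consequently, $E_A$ is the same for all faithful normal tracial states which make $A$ log-integrable. It is unchanged on passing to a larger tracial von Neumann algebra, and $E_{AZ}(B)=E_A(B)Z$ in $\Aff(\kM Z)$ for every central projection $Z$.
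\end{rem}

\begin{prop}\label{prop:approx}
Let $(B_i,\lambda_i)_{i\in\N}$ be an $\ep$-partition, and $D_\ep:=\sum_i\lambda_iE_A(B_i)\in\{A\}''$. There is an invertible $S\in\Aff(\kM)$ such that every $SE_A(B_i)S^{-1}$ is an orthogonal projection and $\|S(A-D_\ep)S^{-1}\|\le\ep$.
\end{prop}
\begin{proof}
Write $E_i:=E_A(B_i)$, $P_i:=R(E_i)$, and $Q_i:=R(\sum_{j\le i}E_j)-R(\sum_{j<i}E_j)$. By Lemma \ref{lem:add} there are partial isometries $V_i$ from $P_i$ onto $Q_i$. The $Q_i$ are mutually orthogonal and their traces add up to $1$. By Corollary \ref{cor:brown}-(ii), there are invertible $Y_i\in\Aff(P_i\kM P_i)$ with $\|Y_i(A-\lambda_i)P_iY_i^{-1}\|\le\ep$. The series
\[
S:=\sum_iV_iY_iE_i\qquad\text{and}\qquad\sum_iY_i^{-1}V_i^*
\]
converge, as the ranks are summable. Since $E_iP_j=\delta_{ij}P_j$, they are inverse to each other and $SE_iS^{-1}=Q_i$. Finally, $S(A-D_\ep)S^{-1}=\sum_iV_iY_i(A-\lambda_i)P_iY_i^{-1}V_i^*$ is block diagonal, with blocks of norm at most $\ep$.
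\end{proof}

\section{Unitarization of groups which are bounded in measure}

Norm-bounded groups in a finite von Neumann algebra are similar to groups of unitaries \cite{VZ}. In this section we prove the same for amenable groups which are only bounded in measure, in the spirit of the Moore-Schmidt theorem on tight cocycles \cite{MS}. For finitely many matrices, the equation in Definition \ref{def:median} defines the mean of the S-divergence \cite{Sra}; see \cite{Pal} for related means of bounded operators. The point here is that the equation needs no integrability.

Let $\sP$ be the set of positive invertible operators in $\Aff(\kM)$. A family $(X_j)_{j\in J}$ in $\sP$ is \emph{tight} if $\{X_j,X_j^{-1}:j\in J\}$ is bounded in measure. Fix a mean $\Av$ on $J$, that is, a state on $\ell^\infty(J)$. For a norm-bounded family $(T_j)$ in $\kM$, define $\Av_jT_j\in\kM$ by $\varphi(\Av_jT_j)=\Av_j\varphi(T_j)$ for $\varphi\in\kM_*$. For $X,Y\in\sP$, consider the positive contraction
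\[
\Theta(Y,X):=Y^{1/2}(Y+X)^{-1}Y^{1/2}=(I+Y^{-1/2}XY^{-1/2})^{-1}.
\]
Its trace equals that of $(Y+X)^{-1/2}Y(Y+X)^{-1/2}$. Hence
\begin{equation}\label{eq:theta}
\tau(\Theta(Y,X))+\tau(\Theta(X,Y))=1.
\end{equation}

\begin{definition}\label{def:median}
An operator $Y\in\sP$ is a \emph{median} of $(X_j)$ if $\Av_j\Theta(Y,X_j)=\frac12I$.
\end{definition}

\begin{lem}\label{lem:median}
Let $Y$ be a median of a tight family $(X_j)$.
\begin{itemize}
\item[(i)] For invertible $S\in\Aff(\kM)$, $S^*YS$ is a median of $(S^*X_jS)$.
\item[(ii)] $s_{4\delta}(Y^{\pm1})\le4\sup_js_\delta(X_j^{\pm1})$ for $0<\delta<1$.
\item[(iii)] If $Y'$ is a median of a tight family $(X_j')$, and $X_j\le X_j'$ for all $j$, then $Y\le Y'$. In particular, the median is unique.
\end{itemize}
\end{lem}
\begin{proof}
(i) There is a unitary $V\in\kM$ with $(S^*YS)^{1/2}=VY^{1/2}S$, and then $\Theta(S^*YS,S^*X_jS)=V\Theta(Y,X_j)V^*$.

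\medskip\noindent
(ii) Let $c:=\sup_js_\delta(X_j)$ and $P:=1_{(4c,\infty)}(Y)$. The positive operator $T_j:=P(I-\Theta(Y,X_j))P$ is dominated both by $P$ and by $PY^{-1/2}X_jY^{-1/2}P$. Hence $s_\delta(T_j)\le\frac14$ and $\tau(T_j)\le\delta+\frac14\tau(P)$. As $\Av_j\tau(T_j)=\frac12\tau(P)$, we get $\tau(P)\le4\delta$, that is, $s_{4\delta}(Y)\le4c$. Since $\Theta(Y^{-1},X^{-1})=I-\Theta(Y,X)$, the operator $Y^{-1}$ is a median of $(X_j^{-1})$. This gives the other bound.

\medskip\noindent
(iii) By (i) we may assume that $Y'=I$. Let $P:=1_{(1,\infty)}(Y)$ and $\widehat Y:=YP+P^\perp$, so that $\widehat Y\ge Y$ and $\widehat Y\ge I$. Since inversion reverses order,
\[
P\,\Theta(\widehat Y,X_j')\,P\le P\,\Theta(Y,X_j)\,P,\qquad
P^\perp\Theta(\widehat Y,X_j')P^\perp\le P^\perp\Theta(I,X_j')P^\perp.
\]
Adding the traces and taking the mean, we obtain
\[
\Av_j\tau(\Theta(\widehat Y,X_j'))\le\tfrac12=\Av_j\tau(\Theta(I,X_j')).
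\]
By \eqref{eq:theta}, the positive operators $\Delta_j:=\Theta(X_j',I)-\Theta(X_j',\widehat Y)$ satisfy $\Av_j\tau(\Delta_j)\le0$. So $\Delta_j\to0$ in measure along some sequence of indices. The resolvent identity gives
\[
\widehat Y-I=(I+X_j')(X_j')^{-1/2}\,\Delta_j\,(X_j')^{-1/2}(\widehat Y+X_j'),
\]
and the factors on both sides of $\Delta_j$ are bounded in measure. Thus $\widehat Y=I$, whence $Y\le I$.
\end{proof}

\begin{prop}\label{prop:median}
Every tight family has a median.
\end{prop}
\begin{proof}
Suppose first that $aI\le X_j\le bI$ with $0<a\le b<\infty$. On the order interval $[aI,bI]$, the map $Y\mapsto\big(2\Av_j(Y+X_j)^{-1}\big)^{-1}$ is an order-preserving self-map, and it is Lipschitz for $\|\cdot\|_2$ by the resolvent identity. Its iterates starting at $aI$ increase to a fixed point, which is a median.

Next we pass to monotone limits. Suppose that the operators $X_j^{(k)}$, for all $j$ and $k$ together, form a tight family. Suppose that they are all increasing in $k$ or all decreasing in $k$, and that $X_j^{(k)}\to X_j$ in measure uniformly in $j$. Let $Y_k$ be a median of $(X_j^{(k)})_{j\in J}$. By Lemma \ref{lem:median}, the sequence $(Y_k)$ is monotone and tight. The contractions $(I+Y_k)^{-1}$ converge strongly, and
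\[
Y_k-Y_l=(I+Y_k)\big((I+Y_l)^{-1}-(I+Y_k)^{-1}\big)(I+Y_l).
\]
So $Y_k$ converges in measure to some $Y$. Likewise $Y_k^{-1}$ converges, so $Y\in\sP$. By the resolvent identity and the continuity of the square root, $\Theta(Y_k,X_j^{(k)})\to\Theta(Y,X_j)$ in measure uniformly in $j$. These are contractions, so the convergence is uniform in $\|\cdot\|_2$ as well. Hence $Y$ is a median of $(X_j)$.

For a general tight family, apply this first to $\min(\max(X_j,1/l),k)$ as $k\to\infty$ with $l$ fixed, and then to $\max(X_j,1/l)$ as $l\to\infty$. All these operators are at most $I+X_j$, and their inverses are at most $I+X_j^{-1}$. The first convergence is uniform in $j$ by tightness, and the second is uniform in norm.
\end{proof}

\begin{thm}\label{thm:unitarize}
Let $G$ be a group of invertible operators in $\Aff(\kM)$ which is bounded in measure, and amenable as a discrete group. Then there is an invertible $S\in\Aff(\kM)$ such that $SGS^{-1}$ consists of unitaries, and $\|SWS^{-1}\|\le\|W\|$ for every $W\in\kM$ commuting with $G$.
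\end{thm}
\begin{proof}
Let $Y$ be the median of the tight family $(g^*g)_{g\in G}$ for a right-invariant mean, and let $S:=Y^{1/2}$. For $h\in G$, the operator $h^*Yh$ is a median of $((gh)^*gh)_{g\in G}$, and so of $(g^*g)_{g\in G}$ by invariance. By uniqueness $h^*Yh=Y$, that is, $ShS^{-1}$ is unitary.

Let $W\in\kM$ commute with $G$. Then $W^*g^*gW=g^*W^*Wg\le\|W\|^2g^*g$. If $W$ is invertible in $\Aff(\kM)$, Lemma \ref{lem:median} gives $W^*YW\le\|W\|^2Y$, which is the required bound. In general, apply this to invertible operators $W-\lambda$ with $\lambda\to0$.
\end{proof}

\section{The decomposition of log-integrable operators}

In this section we combine the spectral idempotents with Theorem \ref{thm:unitarize}.

\begin{thm}\label{thm:criterion}
An operator $A\in\Llog$ has a Jordan-Chevalley-Dunford decomposition $A=D+N$ in $\Aff(\kM)$ if and only if $\{E_A(B):B\subseteq\C\text{ Borel}\}$ is bounded in measure. In that case the decomposition is unique, and $D=\int z\,dE_A(z)\in\{A\}''$. Moreover, for every $\ep>0$ there is an invertible $S$ such that $SDS^{-1}$ is normal and $\|SNS^{-1}\|\le2\ep$.
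\end{thm}
\begin{proof}
For each $\ep>0$ fix an $\ep$-partition $(B_i,\lambda_i)$, and let $D_\ep$ be as in Proposition \ref{prop:approx}. Let $G$ be an abelian group of invertible operators which is bounded in measure and commutes with $A$. Then $G$ commutes with $A-D_\ep\in\{A\}''$. Composing the similarity of Proposition \ref{prop:approx} with that of Theorem \ref{thm:unitarize}, we find an invertible $S$ such that
\begin{equation}\label{eq:frame}
SGS^{-1}\text{ consists of unitaries},\qquad\|S(A-D_\ep)S^{-1}\|\le\ep.
\end{equation}
Note that an idempotent $E$ is an orthogonal projection when $I-2E$ is unitary.

\medskip\noindent
$(\Longleftarrow)$ Apply \eqref{eq:frame} to the group of all operators $I-2E_A(B)$. By \S\ref{subsec:ivm}, $D:=\int z\,dE_A(z)$ is defined, does not depend on $S$, and lies in $\{A\}''$; and $SDS^{-1}$ is normal. By \eqref{eq:riemann} and \eqref{eq:frame}, $N:=A-D$ satisfies $\|SNS^{-1}\|\le2\ep$. Hence $s_{2t}(N^n)\le s_t(S)s_t(S^{-1})(2\ep)^n$, and $\limsup_ns_{2t}(|N^n|^{1/n})\le2\ep$ for all $t>0$. As $\ep$ is arbitrary, $N$ is $\m$-quasinilpotent.

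\medskip\noindent
$(\Longrightarrow)$ Let $A=D+N$ be any decomposition; we do not assume that $D$ or $N$ is log-integrable. Write $D=\int z\,dF(z)$. The $F(B)$ are simultaneously similar to projections, so they are bounded in measure. It suffices to prove that $F=E_A$, which also gives uniqueness.

By Lemma \ref{lem:fuglede}, the $F(B)$ commute with $A$, and hence with $\{A\}''$. Consider the two groups
\[
\{I-2F(B):B\subseteq\C\text{ Borel}\},\qquad\Big\{I-2\sum_{i\in J}E_A(B_i):J\subseteq\N\Big\}.
\]
They commute, and each is similar to a group of unitaries. So their product $G$ is abelian and bounded in measure. Conjugate all the operators by the $S$ of \eqref{eq:frame}, keeping their names. Now $D$ is normal with spectral measure $F$, the $E_A(B_i)$ are projections, and $\|A-D_\ep\|\le\ep$. By Lemma \ref{lem:similar}, $N$ is still $\m$-quasinilpotent.

Let $\Gamma\subseteq\C$ be compact with $\dist(\lambda_i,\Gamma)\ge2\ep$. The projection $Q:=F(\Gamma)E_A(B_i)$ commutes with $A$, $D$ and $D_\ep$, and
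\[
NQ=(\lambda_i-D)Q+(A-D_\ep)Q
\]
is bounded below by $\ep$ on the range of $Q$. Thus $|N^n|^{1/n}\ge\ep Q$ for all $n$, which forces $Q=0$. The identity $F(\Gamma)E_A(B_i)=0$ persists when we undo the conjugation.

Given disjoint compact sets $\Gamma,\Gamma'$, take $3\ep\le\dist(\Gamma,\Gamma')$. The preceding paragraph applies to every $B_i$ which meets $\Gamma'$, so $F(\Gamma)E_A(\Gamma')=0$. By the inner regularity of the measures $\rk F(\cdot)$ and $\rk E_A(\cdot)$, the same holds for any two disjoint Borel sets. Therefore $F(B)=F(B)E_A(B)=E_A(B)$ for every Borel set $B$.
\end{proof}

\section{Counterexamples in type \texorpdfstring{$II_1$}{II1} von Neumann algebras}\label{sec:counter}

In this section we use weighted shifts over an ergodic transformation. The Brown measures and normalized power sequences of bounded operators of this kind were computed in \cite{DS}.

Let $\sigma$ be the shift on $\Omega:=\{-1,1\}^{\Z}$, with the uniform product measure. The crossed product $\kR:=L^\infty(\Omega)\rtimes\Z$ is the hyperfinite $II_1$ factor. Let $U\in\kR$ be the canonical unitary, with $U^*fU=f\circ\sigma$. For a real measurable function $g$ we have
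\begin{equation}\label{eq:shift}
|(Ue^g)^n|=\exp\Big(\sum_{k=0}^{n-1}g\circ\sigma^k\Big).
\end{equation}
If $\kM$ is of type $II_1$, then repeated halving of projections gives a unital copy of $\kR$ in $\kM$.

\begin{prop}\label{prop:shift}
Let $g(\omega):=\omega_0$ and $A:=Ue^g\in\kR$. If $\kR$ is a von Neumann subalgebra of $\kM$, then $A$ has no Jordan-Chevalley-Dunford decomposition in $\Aff(\kM)$.
\end{prop}
\begin{proof}
Suppose that it has one. By Theorem \ref{thm:criterion} and Remark \ref{rem:intrinsic}, it has a unique decomposition $A=D+N$ in $\Aff(\kR)$. For $|w|=1$, let $\theta_w$ be the automorphism of $\kR$ which fixes $L^\infty(\Omega)$ and sends $U$ to $wU$, extended to $\Aff(\kR)$. Both $\theta_w(D)+\theta_w(N)$ and $wD+wN$ are decompositions of $wA$, so $\theta_w(D)=wD$.

Hence $f:=A^{-1}D$ is fixed by every $\theta_w$, and so are its polar part and the spectral projections of $|f|$. The fixed-point algebra is $L^\infty(\Omega)$, so $f$ is a measurable function on $\Omega$. It commutes with $A$, and therefore with $U$. By ergodicity, $f$ is a constant $c$. Then $N=(1-c)A$, and \eqref{eq:shift} gives $|N^n|^{1/n}\ge e^{-1}|1-c|\,I$. So $c=1$, and $A$ is similar to a normal operator $T$.

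By \eqref{eq:shift} and the law of large numbers, $|A^n|^{1/n}\to I$ in measure. Since $|T^n|^{1/n}=|T|$, Lemma \ref{lem:similar} shows that $T$ is unitary. Thus $\{A^n\}_{n\in\N}$ is bounded in measure. But by the central limit theorem, $|A^n|=\exp(\omega_0+\dots+\omega_{n-1})$ exceeds any given positive constant with probability tending to $\frac12$. This is a contradiction.
\end{proof}

\begin{rem}\label{rem:typeI}
A type $I$ finite von Neumann algebra is a direct sum of algebras $M_n(L^\infty(\Xi))$, with $\Xi$ a probability space. The operators affiliated with such a summand are the measurable functions $A:\Xi\to M_n(\C)$ (see \cite[\S1, \S6.1]{NS}). The sets $\{k\le\|A(\cdot)\|<k+1\}$ give a central partition of the identity, on each piece of which $A$ is bounded.
\end{rem}

\begin{prop}\label{prop:diverge}
Let $A\in\Aff(\kM)$, and suppose that $AZ\notin\Llog$ for every non-zero central projection $Z$. Then there is a contraction $C\in\kM$ such that the normalized power sequence of $CA$ is not bounded in measure.
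\end{prop}
\begin{proof}
Let $A=V|A|$ be the polar decomposition, and $P_k:=1_{[e^k,\infty)}(|A|)$ for $k\ge0$. The operator $|A|P_0=P_0V^*A$ satisfies the hypothesis in the corner $P_0\kM P_0$, and it suffices to treat it there. So we may assume that $A\ge I$. By Remark \ref{rem:typeI}, $\kM$ is of type $II_1$.

Write the centre of $\kM$ as $L^\infty(\Xi)$, and let $\Phi$ be the centre-valued trace. We use two standard facts (see \cite[\S8.4]{KR}). Projections with the same value of $\Phi$ are equivalent, and a projection $Q$ has subprojections with any prescribed value of $\Phi$ between $0$ and $\Phi(Q)$.

The functions $f_k:=\Phi(P_k)$ decrease from $f_0=1$ to $0$. Since $\log A\le\sum_{k\ge0}P_k$, the hypothesis gives $\sum_kf_k=\infty$ almost everywhere. For $j\ge0$, define $\kappa_j(x):=\max\{k:f_k(x)\ge2^{-j}\}$. These functions increase with $j$, and almost everywhere
\begin{equation}\label{eq:infinite}
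\sum_{j\ge0}2^{-j}\kappa_j=\sum_{k\ge1}\ \sum_{j:\,2^{-j}\le f_k}2^{-j}\ge\sum_{k\ge1}f_k=\infty.
\end{equation}
For a measurable $\kappa:\Xi\to\{0,1,2,\dots\}$, put $P_\kappa:=\sum_k1_{\{\kappa=k\}}P_k$. We choose projections $I=F_0\ge F_1\ge\cdots$ with
\[
\Phi(F_j)=2^{-j},\qquad P_{\kappa_j+1}\le F_j\le P_{\kappa_j}.
\]
This is possible by induction. Indeed, $F_j\wedge P_{\kappa_{j+1}}$ equals $F_j$ where $\kappa_{j+1}=\kappa_j$, and equals $P_{\kappa_{j+1}}$ elsewhere. So its centre-valued trace is at least $2^{-j-1}$. It dominates $P_{\kappa_{j+1}+1}$, whose centre-valued trace is less than $2^{-j-1}$. We take $F_{j+1}$ between these two projections.

The projections $Q_j:=F_j-F_{j+1}$ add up to $I$, commute with every $P_k$, and satisfy $Q_j\le P_{\kappa_j}$. Put $g:=\sum_j\kappa_jQ_j$ and $A_0:=\exp(\sum_{k\ge1}P_k)$. Then $e^g\le A_0\le A$, and $A_0$ commutes with both $e^g$ and $A$. Hence $e^gA^{-1}=(e^gA_0^{-1})(A_0A^{-1})$ is a contraction.

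Take a unital copy of $\kR$ in $\kM$, and a partition of $\Omega$ into sets $\Omega_j$ of measure $2^{-j-1}$. By the uniqueness of the trace on $\kR$, $\Phi$ is scalar on $\kR$. After a unitary conjugation of the copy, we may therefore assume that $Q_j=1_{\Omega_j}$ for all $j$. The centre and $L^\infty(\Omega)$ generate $L^\infty(\Xi\times\Omega)$ with the product measure, and $U$ acts on it by $\mathrm{id}\times\sigma$. For the contraction $C:=Ue^gA^{-1}$, we have as in \eqref{eq:shift}
\[
|(CA)^n|^{1/n}(x,\omega)=\exp\Big(\frac1n\sum_{k=0}^{n-1}g(x,\sigma^k\omega)\Big).
\]
Here $g\ge0$, and $\int g(x,\omega)\,d\omega=\infty$ for almost every $x$ by \eqref{eq:infinite}. By Birkhoff's theorem, applied to the truncations of $g(x,\cdot)$, the right side tends to $\infty$ almost everywhere.
\end{proof}

\section{The Jordan-Chevalley-Dunford decomposition in general Murray-von Neumann algebras}\label{sec:main}

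In this section we remove the assumption of a faithful tracial state and assemble the results. Let $\{Z_i\}$ be mutually orthogonal central projections in $\kN$ with sum $I$. By \cite[\S6.2]{NS}, the map $X\mapsto(XZ_i)_i$ identifies $\Aff(\kN)$ with the product of the $*$-algebras $\Aff(\kN Z_i)$. Convergence in the $\m$-topology, and the properties in Definition \ref{def:JCD}, hold if and only if they hold in each summand. The same is true of boundedness in the $\m$-topology, since a normal state has all but an arbitrarily small part of its mass on finitely many $Z_i$.

\begin{definition}
An operator $A\in\Aff(\kN)$ is \emph{locally log-integrable} if there are such projections $Z_i$, and faithful normal tracial states $\tau_i$ on $\kN Z_i$, with $\tau_i(\log^+|AZ_i|)<\infty$ for all $i$. Its \emph{spectral idempotents} are the operators $E_A(B):=\bigoplus_iE_{AZ_i}(B)$. By Remark \ref{rem:intrinsic}, they do not depend on the choices.
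\end{definition}

The locally log-integrable operators form a $*$-subalgebra of $\Aff(\kN)$ containing $\kN$.

\begin{thm}\label{thm:main}
Let $\kN$ be a finite von Neumann algebra, and let $A\in\Aff(\kN)$. If $A$ is locally log-integrable, then we have the following.
\begin{itemize}
\item[(i)] $A$ has at most one Jordan-Chevalley-Dunford decomposition. It has one if and only if its spectral idempotents form a bounded set in the $\m$-topology.
\item[(ii)] For every $\ep>0$, $A$ is similar to the sum of a normal operator and a commuting operator of norm at most $\ep$.
\item[(iii)] The normalized power sequence of $A$ converges in the $\m$-topology to a positive operator.
\end{itemize}
Moreover, $A$ is locally log-integrable if and only if the normalized power sequence of $CA$ converges in the $\m$-topology for every contraction $C\in\kN$.
\end{thm}
\begin{proof}
Parts (i), (ii) and (iii) follow from Theorem \ref{thm:criterion}, Proposition \ref{prop:approx} and Theorem \ref{thm:nps}, respectively, applied in each summand $\kN Z_i$. If $A$ is locally log-integrable, then so is $CA$, and (iii) applies to it.

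Suppose that $A$ is not locally log-integrable. Take a maximal orthogonal family of non-zero central projections $Z_i$ such that $AZ_i$ is log-integrable for some faithful normal tracial state on $\kN Z_i$. Then $I-\sum_iZ_i\ne0$, so it dominates the support $Z$ of a normal tracial state. By maximality, $AZ$ satisfies the hypothesis of Proposition \ref{prop:diverge} in $\kN Z$. This gives a contraction $C$ for which convergence fails.
\end{proof}

\begin{thm}\label{thm:typeI}
For a finite von Neumann algebra $\kN$, the following are equivalent.
\begin{itemize}
\item[(i)] $\kN$ is of type $I$.
\item[(ii)] Every operator in $\Aff(\kN)$ has a unique Jordan-Chevalley-Dunford decomposition.
\item[(iii)] Every operator in $\kN$ has a Jordan-Chevalley-Dunford decomposition in $\Aff(\kN)$.
\item[(iv)] The normalized power sequence of every operator in $\Aff(\kN)$ converges in the $\m$-topology.
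\end{itemize}
In particular, Conjectures 1 and 2 of \cite{NS} fail in every type $II_1$ von Neumann algebra.
\end{thm}
\begin{proof}
That (i) implies (ii) and (iv) is \cite[Theorem 7.3]{NS}. It is also a special case of Theorem \ref{thm:main}. Indeed, by Remark \ref{rem:typeI} every $A\in\Aff(\kN)$ is locally log-integrable. In a summand $M_n(L^\infty(\Xi))$, a sequence of spectral idempotents gives, at almost every point, a commuting family of idempotent $n\times n$ matrices. Such a family has at most $2^n$ elements. So every such sequence is pointwise bounded almost everywhere, and the spectral idempotents are bounded in measure.

Clearly (ii) implies (iii). If (i) fails, then $\kN$ has a central summand of type $II_1$ with a faithful normal tracial state, and this summand contains $\kR$. The operator of Proposition \ref{prop:shift}, extended by $0$, violates (iii). If $g\ge0$ is a non-integrable function on $\Omega$, then $Ue^g$, extended by $0$, violates (iv), by \eqref{eq:shift} and Birkhoff's theorem.
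\end{proof}

\begin{rem}
Conjecture 2 is not repaired by allowing infinite limits. Realize $\kR$ instead over a sequence of independent standard Cauchy variables, and let $g$ be the zeroth coordinate. By \eqref{eq:shift}, $a_n:=\log|(Ue^g)^n|^{1/n}$ and $a_{2n}-a_n$ are standard Cauchy variables for every $n$. So the normalized power sequence of $Ue^g$ is bounded in measure and does not converge.
\end{rem}

The existence part of Conjecture 1 is false, and Theorem \ref{thm:main} proves its uniqueness part for every operator similar to a locally log-integrable one. We have not settled uniqueness for the remaining operators, and we leave it as a question.

\medskip\noindent
\textbf{Question.} Can an operator affiliated with a type $II_1$ von Neumann algebra have two different Jordan-Chevalley-Dunford decompositions?

\end{document}
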